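\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\refname}{Bibliography}
\title{Projections of nilsequences\\ and multiple correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{nilsequence} on $\Z^d$ is a uniform limit of sequences obtained by evaluating continuous functions along orbits in compact nilmanifolds; a \emph{null-sequence} is a bounded sequence of mean square zero. Leibman proved that every multiple polynomial correlation sequence of a measure preserving transformation, ergodic or not, splits into a nilsequence and a null-sequence. We give a short proof of this theorem, for all $d$ and with the same bound on the step. The orthogonal projections of a basic nilsequence to an increasing tower of nilsystems are averages over a decreasing sequence of compact manifolds, and so they stabilize. This allows the nil part of an integral of nilsequences to be found by projecting under the integral sign.
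\end{abstract}

\section{Introduction}

An integer $d\geq1$ is fixed, and ``a sequence'' means a function on $\Z^d$. Sequences and functions are real-valued; the complex case follows by separating real and imaginary parts.

An $r$-step \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group of class at most $r$, possibly disconnected, by a discrete cocompact subgroup. Together with its Haar measure and the translation by an element of $G$, it forms an $r$-step \emph{nilsystem}. By an \emph{orbit} in $X$ we mean a family $x_n=\eta(n)x_0$, $n\in\Z^d$, where $\eta\colon\Z^d\to G$ is a homomorphism. The sequences $f(x_n)$ with $f\in C(X)$ are the \emph{basic $r$-step nilsequences}, and their uniform limits are the \emph{$r$-step nilsequences}. A \emph{nilsequence} is a uniform limit of basic nilsequences of arbitrary steps. A \emph{null-sequence} is a bounded sequence that tends to zero in uniform density.

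Bergelson, Host, and Kra \cite{BHK} discovered that the correlations of an ergodic system along $n,2n,\dots,kn$ are nilsequences up to null-sequences. Leibman extended this to polynomials in \cite{L3}, and then to several parameters and non-ergodic systems in \cite{L4}. We give a new proof of the latter result (in Section~5):

\begin{theorem}[Leibman]\label{main}
Let $T$ be an invertible measure preserving transformation of a finite measure space $(W,\mathcal B,\mu)$. For any $f_1,\dots,f_k\in L^\infty(\mu)$ and any polynomials $p_1,\dots,p_k\colon\Z^d\to\Z$, the correlation sequence
\begin{equation}\label{cor}
\phi(n)=\int_W f_1(T^{p_1(n)}w)\cdots f_k(T^{p_k(n)}w)\,d\mu(w),\qquad n\in\Z^d,
\end{equation}
can be written as $\psi+\lambda$, with $\psi$ a nilsequence and $\lambda$ a null-sequence. If the polynomials have degree at most $s\in\N$ and their system has complexity $c$, then $\psi$ can be taken $2(c+1)s$-step.
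\end{theorem}

\noindent
(The complexity is recalled in Section~5. Taking $f_i=1_{A_i}$ and replacing $T$ by $T^{-1}$ gives the sequence $\mu(T^{p_1(n)}A_1\cap\dots\cap T^{p_k(n)}A_k)$.)

The proof in \cite{L4} starts from the theory of characteristic factors (\cite{HK}, \cite{Z}, \cite{L2}), which reduces the ergodic case to nilsystems. It then has two separate parts. Nilsystems are treated by studying polynomial translates of a subnilmanifold, with the help of the quantitative equidistribution theorem of Green and Tao \cite{GT}. Non-ergodic systems are treated by a theorem on integrals of nilsequences. Its proof involves a measurable choice of nilmanifolds, translations, and functions, a decomposition of a measure along subnilmanifolds, and a description of generic orbits in a fiber product. The refinements of that theorem in \cite{Le} and \cite{FS} also go through generic orbits.

Recently Andreevski and Hern\'andez \cite{AH} found a short argument of another kind. It applies to commuting transformations, where the linear case is due to Leng \cite{Ln}, and even to nilpotent groups of transformations; their theorem is stated for $d=1$ and without a bound on the step. The argument is an induction on Walsh's complexity. It uses Walsh's convergence theorem \cite{W} and Frantzikinakis's approximate decomposition of correlation sequences \cite{F}, which in turn relies on an inverse theorem for sequences derived from \cite{HK}.

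Our proof concerns a single transformation, and needs less. We keep the classical reduction to nilsystems and two qualitative facts about orbits in nilmanifolds. All the other tools just listed are replaced by the following observation (Section~3), in which orthogonality refers to the mean of the product of two sequences.

\begin{proposition}\label{iproj}
Any countable set of basic nilsequences lies in a separable, uniformly closed space $\cA$ of nilsequences such that every nilsequence $\phi$ has an orthogonal projection $P\phi$ in $\cA$ itself, and not only in its mean-square completion.
\end{proposition}

The reason is that a decreasing sequence of compact manifolds stabilizes. From this we deduce Leibman's integral theorem in a few lines (Section~4):

\begin{theorem}\label{iint}
If $(\phi_\omega)$ is an integrable family of nilsequences on a measure space $(\Omega,\nu)$, then for a suitable $\cA$ the sequence $\int\phi_\omega\,d\nu$ differs by a null-sequence from the nilsequence $\int P\phi_\omega\,d\nu$.
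\end{theorem}

\noindent
(The model case is $\phi_\omega(n)=e^{2\pi in\omega}$, $\omega\in\R/\Z$. This family is not separable in the uniform norm, and its integral need not be almost periodic. Here $P$ keeps $\phi_\omega$ when $\omega$ is in the countable group generated by the atoms of $\nu$, and kills it otherwise. The projected family is separable, and we recover Wiener's decomposition of the Fourier transform of $\nu$.)

Theorem~\ref{main} follows by integrating twice: first over the points of a nilsystem, and then over the ergodic components. No information on translates of subnilmanifolds is needed, and we do not reprove the finer results of \cite{L4} about them.

Several ingredients are borrowed. Projecting to nilsequences in the mean-square sense is the method of \cite{F} and \cite{FH}, where it gives decompositions with a small error. The disintegration in Lemma~\ref{fiber} is standard; see, for example, \cite{VJ}. Continuous disintegrations are known for distal extensions \cite{G} and have been used for inverse limits of nilsystems \cite{R}; Proposition~\ref{iproj} is a statement of this type, which we prove directly. It is also well known that a correlation sequence of continuous functions on a nilsystem is an integral of nilsequences; see, for example, \cite{S}. Our contribution is to use the projection $P$ under the integral sign to obtain the exact decomposition.

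\section{Nilmanifolds}

Here is everything we use about nilmanifolds. Lie groups are assumed to be second countable. Thus, if a Lie group $H$ acts continuously and transitively on a compact metric space $Y$, then for each $y\in Y$ the mapping $H\to Y$, $b\mapsto by$, is open.

A nilmanifold $X=G/\Gamma$ carries a unique $G$-invariant probability measure $\mu_X$, its \emph{Haar measure}, and this measure has full support. A \emph{subnilmanifold} of $X$ is a nonempty closed subset $V$ on which some subgroup of $G$ acts transitively. The closed subgroup $G_V=\{g\in G:gV=V\}$ is then transitive on $V$ as well, with discrete stabilizers. It makes $V$ a nilmanifold, which is $r$-step if $X$ is. Note that the corresponding Haar measure $\mu_V$ depends only on the set $V$.

\begin{lemma}\label{chain}
Every decreasing sequence $V_1\supseteq V_2\supseteq\cdots$ of subnilmanifolds of $X$ is eventually constant.
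\end{lemma}

\begin{proof}
The $V_j$ are compact manifolds without boundary, and from some index $j_0$ on they have the same dimension. For $j\geq j_0$ the set $V_j$ is therefore open and closed in $V_{j_0}$, so it is a union of some of the finitely many components of $V_{j_0}$.
\end{proof}

We quote two facts from \cite{L1}. For the second, see the proof of Theorem~B$^*$ there.

\begin{itemize}
\item[(N1)] The closure $V$ of an orbit $(x_n)$ in $X$ is a subnilmanifold. For every $f\in C(V)$ and every F{\o}lner sequence $(\Phi_N)$ in $\Z^d$,
\[
\frac1{|\Phi_N|}\sum_{n\in\Phi_N}f(x_n)\longrightarrow\int_V f\,d\mu_V .
\]
\item[(N2)] If $X=G/\Gamma$ is $r$-step, $a\in G$, $x\in X$, $f\in C(X)$, and $p\colon\Z^d\to\Z$ is a polynomial of degree at most $s\in\N$, then $f(a^{p(n)}x)$ is a basic $2rs$-step nilsequence.
\end{itemize}

\section{Nilsequences, null-sequences, and means}

Let $\|\cdot\|$ be the supremum norm on $\ell^\infty=\ell^\infty(\Z^d)$. A sequence $\phi\in\ell^\infty$ has \emph{mean} $M(\phi)$ if its averages along every F{\o}lner sequence converge to $M(\phi)$. The sequences that have a mean form a closed subspace of $\ell^\infty$. We write $\ip\phi\xi=M(\phi\xi)$ when this mean exists, and $\phi\perp\xi$ when it is zero. The null-sequences are the $\lambda\in\ell^\infty$ with $\ip\lambda\lambda=0$; they form an ideal $\cZ$ in $\ell^\infty$.

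Let $r\in\N\cup\{\infty\}$, where $r=\infty$ means that the step is not restricted. We denote by $\cN^o_r$ the set of basic $r$-step nilsequences; it is an algebra, since we can take products of nilmanifolds. Let $\cN_r$ be its closure in $\ell^\infty$, let $\cM_r=\cN_r+\cZ$, and let $\oM_r$ be the closure of $\cM_r$. Then $\oM_r$ is an algebra in which $\cN^o_r+\cZ$ is dense. By (N1) all its elements have means, so $\ip\phi\xi$ is defined for all $\phi,\xi\in\oM_r$. (In fact $\oM_r=\cM_r$; this is the case of Theorem~\ref{int} in which $\Omega$ is a point.)

A family of sequences $\phi_\omega\in\ell^\infty$, indexed by a measure space $(\Omega,\nu)$, is \emph{integrable} if $\omega\mapsto\phi_\omega(n)$ is measurable for each $n$ and $\int\|\phi_\omega\|\,d\nu<\infty$. Its integral is the sequence $\phi(n)=\int\phi_\omega(n)\,d\nu$. Suppose that $\xi\in\ell^\infty$ and that $\ip{\phi_\omega}\xi$ exists for almost every $\omega$. Then, by dominated convergence, $\ip\phi\xi$ exists and
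\begin{equation}\label{swap}
\ip\phi\xi=\int_\Omega\ip{\phi_\omega}\xi\,d\nu .
\end{equation}

\section{Projections of nilsequences}

Given a nilmanifold $Y$ with a dense orbit $(y_n)$, let $\cA(Y)$ be the space of sequences $h(y_n)$, $h\in C(Y)$. We first compute the projection of a basic nilsequence to this space.

\begin{lemma}\label{fiber}
Let $x_n=\eta(n)x_0$ be an orbit in a nilmanifold $X$, let $f\in C(X)$, and put $\phi(n)=f(x_n)$. Let $J$ be the closure of the orbit $(x_n,y_n)$ in $X\times Y$. Then $V=\{x\in X:(x,y_0)\in J\}$ is a subnilmanifold of $X$, the sequence
\begin{equation}\label{formula}
\psi(n)=\int_V f(\eta(n)x)\,d\mu_V(x)
\end{equation}
belongs to $\cA(Y)$, and $\phi-\psi\perp\cA(Y)$.
\end{lemma}

\begin{proof}
Write $X=G/\Gamma$, $Y=G'/\Gamma'$, and $y_n=\eta'(n)y_0$. By (N1), the group $H=(G\times G')_J$ is transitive on $J$. Since $J$ projects onto $Y$, it is also transitive on $Y$, on which it acts through the second coordinate. The stabilizer of $y_0$ in $H$ acts transitively on the fiber $V\times\{y_0\}$. Hence $V$ is a subnilmanifold, and this stabilizer preserves $\mu_V\times\delta_{y_0}$.

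We may therefore define, for each $y\in Y$, a probability measure on the fiber of $J$ over $y$ by
\[
\sigma_y=b_*(\mu_V\times\delta_{y_0}),\qquad\text{where } b\in H,\ by_0=y .
\]
It depends weak-$*$ continuously on $y$, because $b\mapsto by_0$ is open. We have $b_*\sigma_y=\sigma_{by}$ for all $b\in H$, so the measure $\int_Y\sigma_y\,d\mu_Y(y)$ is $H$-invariant and thus equals $\mu_J$.

The function $F(y)=\int f\otimes1\,d\sigma_y$ is continuous on $Y$. Taking $b=(\eta(n),\eta'(n))\in H$ we see that $F(y_n)=\psi(n)$, so $\psi\in\cA(Y)$. Finally, if $u(n)=h(y_n)$ with $h\in C(Y)$, then by (N1)
\[
\ip\phi u=\int_J f\otimes h\,d\mu_J=\int_Y Fh\,d\mu_Y=\ip\psi u .\qedhere
\]
\end{proof}

Formula \eqref{formula} involves $Y$ only through the subset $V$ of $X$, which can only shrink when $Y$ is extended. This gives the precise form of Proposition~\ref{iproj}:

\begin{proposition}\label{proj}
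Let $v_1,v_2,\ldots\in\cN^o_r$. There are a separable closed subspace $\cA\subseteq\cN_r$ containing all the $v_j$, and a countable set $S\subseteq\cA$, such that:
\begin{itemize}
\item[\rm(i)] $\|w\|=\sup_{u\in S}|\ip wu|$ for every $w\in\cA$;
\item[\rm(ii)] for every $\phi\in\oM_r$ there is a unique $P\phi\in\cA$ with $\phi-P\phi\perp\cA$, and $\|P\phi\|\leq\|\phi\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Each $v_j$ comes from an orbit in an $r$-step nilmanifold $X_j$. The first $j$ of these orbits together form an orbit in $X_1\times\dots\times X_j$; let $Y_j$ be its closure, an $r$-step nilmanifold by (N1). The spaces $\cA(Y_j)\subseteq\cN^o_r$ are separable and increasing, and $v_j\in\cA(Y_j)$. Let $\cA$ be the uniform closure of their union.

(i) For each $j$ and each nonempty set $U$ from a countable base of $Y_j$, choose a continuous function on $Y_j$ that is nonnegative, vanishes outside $U$, and has integral $1$. Let $S$ consist of the corresponding sequences. They are nonnegative and have mean $1$, so
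\begin{equation}\label{bound}
|\ip\xi u|\leq\|\xi\|\qquad\text{for all }\xi\in\oM_r,\ u\in S .
\end{equation}
If $w\in\cA(Y_j)$ is given by $h\in C(Y_j)$, we obtain (i) by taking small sets $U$ around a point where $|h|$ is maximal. By \eqref{bound}, (i) extends to $\cA$.

(ii) Whenever $P\phi$ exists, it is unique by (i), and $\|P\phi\|=\sup_{u\in S}|\ip\phi u|\leq\|\phi\|$. So the $\phi\in\oM_r$ for which it exists form a closed subspace. This subspace contains $\cZ$, on which $P=0$. It remains to consider a basic nilsequence $\phi(n)=f(x_n)$, coming from a nilmanifold $X$.

Apply Lemma~\ref{fiber} to $\phi$ and $Y_j$, obtaining $J_j$, $V_j$, and $\psi_j$. Deleting the last coordinate maps $J_{j+1}$ into $J_j$, and maps the initial point of the orbit in $Y_{j+1}$ to that in $Y_j$. Hence $V_{j+1}\subseteq V_j$. By Lemma~\ref{chain} and \eqref{formula}, all $\psi_j$ with $j$ large are one and the same sequence $\psi\in\cA$. Then $\phi-\psi$ is orthogonal to every $\cA(Y_j)$, and so to $\cA$.
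\end{proof}

\section{Integrals of nilsequences}

We prove Theorem~\ref{iint} in a form that keeps track of the step and allows the integrand to have a null part.

\begin{theorem}\label{int}
Let $r\in\N\cup\{\infty\}$, and let $(\phi_\omega)_{\omega\in\Omega}$ be an integrable family of elements of $\oM_r$. Then its integral $\phi$ belongs to $\cM_r$.
\end{theorem}

\begin{proof}
We first approximate $\phi$ in mean square. Formula \eqref{swap} applies to every $\xi\in\oM_r$. In particular $\ip\phi{\phi_\omega}$ exists for every $\omega$, so \eqref{swap} applies to $\xi=\phi$ too. Thus $\ip\cdot\cdot$ is a positive semidefinite form on $\oM_r+\R\phi$. Let $\cH$ be the Hilbert space obtained by factoring out $\cZ$ and completing. Since $\|\phi_\omega\|_{\cH}\leq\|\phi_\omega\|$, formula \eqref{swap} extends by dominated convergence to all $\xi\in\cH$. A vector of $\cH$ orthogonal to $\cN^o_r$ is orthogonal to every $\phi_\omega$, and hence to $\phi$. Therefore there are $v_j\in\cN^o_r$ with $v_j\to\phi$ in $\cH$.

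Let $\cA$, $S$, and $P$ be given by Proposition~\ref{proj} for these $v_j$. For each $w\in\cA$, the function
\[
\omega\longmapsto\|P\phi_\omega-w\|=\sup_{u\in S}|\ip{\phi_\omega-w}u|
\]
is measurable, since $S$ is countable. So $\omega\mapsto P\phi_\omega$ is a measurable mapping to the separable Banach space $\cA$, and $\|P\phi_\omega\|\leq\|\phi_\omega\|$. It therefore has a Bochner integral
\[
\psi=\int_\Omega P\phi_\omega\,d\nu\ \in\ \cA\subseteq\cN_r .
\]

Put $\lambda=\phi-\psi$. For every $u\in\cA$ we have $\ip\lambda u=\int\ip{\phi_\omega-P\phi_\omega}u\,d\nu=0$. On the other hand, $\lambda$ is the limit in $\cH$ of the sequences $v_j-\psi\in\cA$. Hence $\ip\lambda\lambda=0$, that is, $\lambda\in\cZ$.
\end{proof}

\section{Multiple polynomial correlation sequences}

We turn to the sequence \eqref{cor}. After rescaling, $\mu(W)=1$ and $|f_i|\leq1$. The mapping $w\mapsto(f_i(T^mw))_{i\leq k,\,m\in\Z}$ carries $\mu$ to a shift-invariant measure on $([-1,1]^k)^{\Z}$, for which the coordinate functions have the same correlation sequence. So we may assume that all our systems are standard Borel, and thus have ergodic decompositions. If the $f_i$ are replaced by functions $f'_i$ with $|f'_i|\leq1$, the new correlation sequence $\phi'$ satisfies
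\begin{equation}\label{lone}
\|\phi-\phi'\|\leq\sum_{i=1}^k\|f_i-f'_i\|_{L^1(\mu)} .
\end{equation}

For an ergodic system $(W,\mu,T)$ and a bounded measurable function $f$, put
\[
U_0(f;\mu)=\int f\,d\mu,\qquad
U_{j+1}(f;\mu)=\lim_{N\to\infty}\frac1N\sum_{m=1}^N U_j\bigl(f\cdot(f\circ T^m);\mu\bigr).
\]
These limits exist, and for $j\geq1$ the number $U_j(f;\mu)\geq0$ is the $2^j$-th power of the $j$-th Host--Kra seminorm of $f$ (see \cite{HK}). We use the two theorems on characteristic factors that are also the starting point of \cite{L4}.

\begin{itemize}
\item[(C1)] (Host and Kra \cite{HK}.) For each $r\in\N$, an ergodic system has a factor $Z_r$ which is an inverse limit of $r$-step nilsystems, and such that $E(f|Z_r)=0$ if and only if $U_{r+1}(f;\mu)=0$.
\item[(C2)] (Leibman \cite{L2}.) Suppose that the polynomials $p_i$ and $p_i-p_j$, $i\neq j$, are all nonconstant. There is $r\in\N$, depending only on them, such that in any ergodic system the sequence \eqref{cor} has mean zero whenever $U_r(f_i;\mu)=0$ for some $i$.
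\end{itemize}

They yield the usual reduction to nilsystems. The argument is that of \cite{BHK} and \cite{L4}, and we give it in full.

\begin{lemma}\label{red}
Given $p_1,\dots,p_k$, there is $r\in\N$ with the following property. For every correlation sequence $\phi$ of an ergodic system along these polynomials and every $\varepsilon>0$, there is a correlation sequence $\tilde\phi$ of an $r$-step nilsystem, along the same polynomials, such that $|\phi-\tilde\phi|\leq\varepsilon$ outside a set of uniform density zero.
\end{lemma}

\begin{proof}
Factors in \eqref{cor} whose polynomials differ by a constant can be merged into one. Adding the same polynomial to all the $p_i$ does not change any correlation sequence. So we may assume that (C2) applies; let $r$ be the number it provides.

Let $\mu\times\mu=\int\rho_\omega\,d\nu$ be the ergodic decomposition under $T\times T$. For every bounded $f$ and every $j\geq0$,
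\[
U_{j+1}(f;\mu)=\int U_j(f\otimes f;\rho_\omega)\,d\nu .
\]
Indeed, for $j=0$ both sides equal $(\int f\,d\mu)^2$, and the recursive definition of $U_j$ and dominated convergence take us from $j$ to $j+1$.

Suppose that $E(f_i|Z_r)=0$ for some $i$. By (C1) and this identity, $U_r(f_i\otimes f_i;\rho_\omega)=0$ for almost every $\omega$. The sequence $\phi^2$ is the integral over $\omega$ of the correlation sequences of $f_1\otimes f_1,\dots,f_k\otimes f_k$ with respect to $\rho_\omega$. So $M(\phi^2)=0$ by (C2) and \eqref{swap}.

By multilinearity it follows that, for arbitrary $f_i$, replacing every $f_i$ by $E(f_i|Z_r)$ changes $\phi$ by a null-sequence. By (C1), the martingale theorem, and \eqref{lone}, passing further to the conditional expectations on a large enough nilsystem factor of $Z_r$ changes the sequence by at most $\varepsilon/2$ uniformly.
\end{proof}

As in \cite{L4}, the \emph{complexity} of the system $\{p_1,\dots,p_k\}$ is $c=r-1$, where $r$ is the least number with the property of Lemma~\ref{red}.

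\begin{proof}[Proof of Theorem~\ref{main}]
Put $r=c+1$ and $l=2rs$. We must show that $\phi\in\cM_l$.

First let the system be an $r$-step nilsystem $(X,\mu_X,a)$. If the $f_i$ are continuous, then for each $x\in X$ the sequence
\[
\phi_x(n)=f_1(a^{p_1(n)}x)\cdots f_k(a^{p_k(n)}x)
\]
lies in $\cN^o_l$ by (N2). Hence $\phi=\int_X\phi_x\,d\mu_X\in\cM_l$ by Theorem~\ref{int}. For measurable $f_i$, approximation by continuous functions and \eqref{lone} give $\phi\in\oM_l$.

Next let the system be ergodic. By Lemma~\ref{red}, for every $\varepsilon>0$ the sequence $\phi$ is uniformly within $\varepsilon$ of a sequence $\tilde\phi+\lambda$ with $\tilde\phi\in\oM_l$ and $\lambda\in\cZ$. So again $\phi\in\oM_l$.

In general, let $\mu=\int\mu_\omega\,d\nu$ be the ergodic decomposition, and let $\phi_\omega$ be the sequence \eqref{cor} with $\mu_\omega$ in place of $\mu$. Then $(\phi_\omega)$ is an integrable family in $\oM_l$ whose integral is $\phi$. A second application of Theorem~\ref{int} gives $\phi\in\cM_l$.
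\end{proof}

\end{document}
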